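# The sharp size of the gap at a strong double resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng proved that, near a strong double resonance of $h(p)+\epsilon P(p,q)$ in three degrees of freedom, the resonant Aubry sets lie on normally hyperbolic cylinders down to slow energy $\epsilon^d$, for some small $d>0$. For simple homology classes this gap is known to be removable. We treat the non-simple classes. We show that the gap cannot be removed in general, and we determine the optimal exponent for $C^r$ systems, outside one explicit range of parameters. For analytic systems we reduce the gap to $e^{-b/\sqrt\epsilon}$, and show that this form is optimal among uniform estimates.

## 1. Setting and results

### 1.1 The reduced system

Let $\mathbb T=\mathbb R/\mathbb Z$ and $H=h(p)+\epsilon P(p,q)$ on $\mathbb R^3\times\mathbb T^3$, with $h,P\in C^r$, $r\ge4$, and $\partial^2h>0$. Normalize the double resonance so that it is $p=0$, with $h(0)=0$ and $\partial h(0)=(0,0,1)$. Put
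$$\delta=\sqrt\epsilon,\qquad p=(\delta y,-\epsilon G),\qquad q=(x,t/\delta).$$
Solving $H=0$ for $G$ gives a Hamiltonian on $T^*\mathbb T^2$, $\delta$-periodic in time:
$$G^\circ_\epsilon=\tfrac12\langle Ay,y\rangle+P(0,x,t/\delta)+O(\delta).$$
On bounded sets it is bounded in $C^r$, and the error is $O(\delta)$ in $C^2$. Norms of time-dependent functions always refer to $(x,y)$, uniformly in $t$.

The slow system is
$$G_0=\tfrac12\langle Ay,y\rangle-V(x),\qquad V(x)=-\int_{\mathbb T}P(0,x,q_3)\,dq_3 .$$
We add the same constant to $G_0$ and $G^\circ_\epsilon$ so that $\min V=0$. To obtain a Tonelli Hamiltonian, set $G_\epsilon=G_0+\zeta(y)(G^\circ_\epsilon-G_0)$. Here $\zeta(y)=\zeta_0(y/Y)$ equals $1$ for $|y|\le Y$ and $0$ for $|y|\ge2Y$, and $Y$ is large and fixed.

Let $\alpha$ be Mather's function, $\mathcal A(c)$ the Aubry set and $\mathcal N(c)$ the Mañé set. For a rotation vector $\varrho$, let $\mathcal M^\varrho$ be its Mather set and $\mathscr L(\varrho)=\{c:\varrho\in\partial\alpha(c)\}$.

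### 1.2 Non-simple classes

Fix a primitive $g\in H_1(\mathbb T^2,\mathbb Z)$. Consider the shortest closed curves of class $g$ for the Jacobi metric of $G_0$ at energy $0$. For generic $V$ there are two cases [C, KZ1, KZ2]. Either $g$ is *simple*, meaning that the shortest curve is a periodic orbit or a single homoclinic loop, or $g$ is *non-simple* and the following conditions hold.

* **(H1)** $V$ vanishes only at $0$, and the equilibrium $0$ has eigenvalues $\pm\lambda_1,\pm\lambda_2$ with $0<\lambda_1<\lambda_2$.
* **(H2)** There are homoclinic orbits $\gamma_1,\gamma_2$ with independent classes $g_1,g_2$, such that $g=k_1g_1+k_2g_2$ with $k_1,k_2\ge1$. The shortest curves of class $g$ are concatenations of copies of $\gamma_1,\gamma_2$.
* **(H3)** Both homoclinics are transverse in the energy level, and are tangent at both ends to the eigendirections of $\pm\lambda_1$.

We assume (H1)–(H3) throughout. Put $\Lambda=\{0\}\cup\gamma_1\cup\gamma_2$ and
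$$k=k_1+k_2,\qquad \kappa=\frac{\lambda_2}{\lambda_1},\qquad \rho=(k-1)\kappa,\qquad \boxed{d_*=\frac{r+2}{4\rho-2}}.$$

An orbit staying near $\Lambda$ has an *itinerary*: the sequence of indices of the homoclinics it follows. Let $\mathbf w$ be the $k$-periodic Christoffel sequence, considered up to shift. Its $j$-th letter is $1$ if $\lfloor (j+1)k_1/k\rfloor>\lfloor jk_1/k\rfloor$, and $2$ otherwise. The minimal periodic orbits of $G_0$ with class $g$ and small positive energy have itinerary $\mathbf w$. (This also follows from Proposition 7.) Cheng's lowest cylinder is the continuation of their union.

### 1.3 Previous results

* Cheng [C, Theorem 1.1] proved that this cylinder persists and carries the Aubry sets at energies $\gtrsim\epsilon^d$, for a small $d>0$. The explicit condition in the 2015 arXiv version forces $d<1/8$, however smooth $H$ is.
* For simple classes, Kaloshin and Zhang [KZ1, KZ2] obtain cylinders that reach the critical energy, and they localize the Aubry sets on them. For non-simple classes they work above a fixed positive energy. Marco [Mar] gives related geometric constructions.
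* Cheng and Zhou [CZ, Theorem 1.1] showed, under smoothness and non-resonance assumptions, that the non-simple cylinder of $G_0$ extends through the critical energy in a finite cover. In the original phase space it intersects itself.

To my knowledge, Cheng's is the best previous localization of the Aubry sets for non-simple classes.

### 1.4 New results

**Theorem A.** Fix $\lambda_1<\lambda'<\lambda''<\lambda_2$. Let $E_\epsilon=\epsilon^d$ with $0<d<r/4$. There are $e_0,\epsilon_0,C>0$ such that the following holds for $\epsilon<\epsilon_0$.

1. There are a function $N_\epsilon=G_0+o(1)$ and a Hamiltonian, equal to $G_\epsilon$ on $\mathcal R=\{E_\epsilon/2\le N_\epsilon\le2e_0\}$, whose flow has a compact embedded invariant $C^1$ cylinder $\Pi$. The boundary components of $\Pi$ lie in $N_\epsilon=E_\epsilon/4$ and $N_\epsilon=4e_0$, and all its orbits have itinerary $\mathbf w$. Vectors tangent to its time sections grow at most like $Ce^{\lambda'|t|}$. Its stable and unstable normal bundles contract like $Ce^{-\lambda''|t|}$, in forward and backward time respectively.

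2. Suppose also that $d<d_*$. Let $\nu>0$, and suppose that some $c\in\mathscr L(\nu g)$ satisfies $E_\epsilon\le\alpha(c)-\min\alpha\le e_0$. Then $\mathcal M^{\nu g}\subset\Pi\cap\mathcal R$. Moreover $\mathcal A(c')\subset\Pi\cap\mathcal R$ for every $c'$ in the relative interior of $\mathscr L(\nu g)$.

3. If $h,P$ are real analytic, both conclusions hold with $E_\epsilon=e^{-b/\sqrt\epsilon}$, for some $b>0$.

For fixed $A,V,g$, the constants are uniform on bounded sets of $(h,P)$ in the $C^r$ norm, respectively in an analytic norm.

Interior classes are the natural ones in (2). At the ends of $\mathscr L(\nu g)$, already for $G_0$, the Aubry set can contain orbits homoclinic to the cylinder. Energies above $e_0$ are covered by [C].

**Theorem B.** Let $A,V,g$ satisfy (H1)–(H3), and put $d^*=\max\{d_*,1/(\rho-1)\}$.

1. There are $h,P\in C^r$ with slow system $G_0$, sequences $\epsilon_i\to0$ and $\nu_i>0$, and classes $c_i$ in the relative interior of $\mathscr L(\nu_ig)$, such that
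$$\alpha(c_i)-\min\alpha=\epsilon_i^{\,d^*+o(1)}$$
and no orbit of $\mathcal A(c_i)$ has itinerary $\mathbf w$. In particular, no orbit of $\mathcal M^{\nu_ig}$ lies on the cylinder.

2. If $V$ is analytic, the same failure occurs at energies $e^{-(C_1+o(1))/\sqrt{\epsilon_i}}$, for some $C_1>0$. Here $h$ is analytic, and the perturbations $P_i$ have slow system $G_0$ and converge in an analytic norm.

If $\rho\ge\frac32+\frac2r$, then $d^*=d_*\le r/4$, so **$d_*$ is exactly the supremum of the admissible exponents**. This covers every class with $k\ge3$. For example, $r=6$, $g=g_1+g_2$ and $\lambda_2=2\lambda_1$ give $d_*=4/3$. For $C^\infty$ systems every exponent is admissible.

The remaining case is $k=2$ with $\kappa<\frac32+\frac2r$. There I prove only that the optimal exponent lies in $[r/4,d^*]$.

Since $d^*\to0$ as $k\to\infty$, the exponent for the Aubry sets must depend on $g$. Thus the explicit $g$-independent range in [C] can apply, for large $k$, only to the existence of the cylinder.

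The exponent comes from balancing two quantities. Uncrossing two orbits near $\Lambda$, as in Aubry's crossing lemma, gains about $E^\rho$. If the non-autonomous remainder has size $\mu$, restoring their phases in the fast time costs about $\delta\sqrt{E\mu}$.

The main new points are the localization statements in Theorem A, and Theorem B. The construction of $\Pi$ combines the covering idea of [CZ], the cut-off of [C], and a theorem of Bonatti and Crovisier.

## 2. Preliminaries

Let $L$ be a Tonelli Lagrangian on $\mathbb T^2$, $\delta$-periodic in time. A *$c$-subsolution* is a continuous function $\varphi$ on $\mathbb R^2\times\mathbb R/\delta\mathbb Z$ such that $\varphi-\langle c,x\rangle$ is periodic in $x$, and the increment of $\varphi$ along every curve is at most $\int(L+\alpha(c))\,dt$. A complete orbit is *calibrated* by $\varphi$ if equality holds on every time interval. We use the following standard facts [Mat, B2].

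* **(M1)** Subsolutions exist. The orbits of $\mathcal A(c)$ are those calibrated by all of them, and the orbits of $\mathcal N(c)$ are those calibrated by at least one. Equivalently, the latter minimize $\int(L-\langle c,\dot x\rangle+\alpha(c))$ between their points in $\mathbb T^2\times\mathbb R/\delta\mathbb Z$. The Aubry set is a Lipschitz graph. The Mañé set is upper semicontinuous in $c$, and equals the Aubry set if the minimizing measure is unique.
* **(M2)** If $c\in\mathscr L(\varrho)$, then $\mathcal M^\varrho\subset\mathcal A(c)$.
* **(M3)** If $\alpha$ is affine on $[c_1,c_2]$ and $c$ is interior to this segment, then $\mathcal A(c)\subset\mathcal A(c_1)$; see [Mas]. Indeed, an orbit calibrated by a proper convex combination of subsolutions is calibrated by each.
* **(M4)** These objects are invariant under time-periodic Hamiltonian changes of variables between Tonelli Hamiltonians [B1].

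Let $L_0,\alpha_0$ correspond to $G_0$, and let $\ell_i=\int_{\gamma_i}L_0\,dt$ be the Jacobi length of $\gamma_i$. Every $c$ with $\alpha_0(c)=0$ satisfies $\langle c,g_i\rangle\le\ell_i$. Define $c_0$ by $\langle c_0,g_i\rangle=\ell_i$ for $i=1,2$.

**Lemma 1.** For $G_0$ we have $\alpha_0(c_0)=0$, $\mathcal N(c_0)=\mathcal A(c_0)=\Lambda$, and $\mathcal N(\theta c_0)=\{0\}$ for $0\le\theta<1$. The projections of $\gamma_1,\gamma_2$ close up to simple loops, which meet only at $0$ and cross there.

*Proof.* For $E>0$, the stable norm of the Jacobi metric is the support function of $\{\alpha_0\le E\}$. On $\mathbb T^2$ the stable norm of $g$ equals the least length in the class $g$ [H]. Letting $E\downarrow0$ gives a class $c$ with $\alpha_0(c)=0$ and $\langle c,g\rangle=k_1\ell_1+k_2\ell_2$. Hence $c=c_0$ and $\Lambda\subset\mathcal A(c_0)$.

By the graph property, the two loops are simple and meet only at $0$. Their intersection number is nonzero, so they cross and cut the torus into a quadrilateral.

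Any other Aubry orbit lifts into this quadrilateral. By calibration its total $L_0$-action is finite. It is therefore a homoclinic joining two corners, of some class $g_3$, with length $\langle c_0,g_3\rangle>0$. Thus
$$g_3\in\{g_1,\ g_2,\ g_1+g_2,\ \pm(g_1-g_2)\}.$$
In each case it can be substituted into a shortest curve of class $g$, contrary to (H2).

So $\mathcal A(c_0)=\Lambda$, and this set supports only one invariant measure. The remaining assertions follow from (M1), (M3) and $\mathcal A(0)=\{0\}$. ∎

## 3. Averaging

We shall work with $C^2$ Hamiltonians $K(x,y,t)$ and $N(x,y)$ satisfying the following conditions.

* **(S1)** $K$ is $\delta$-periodic. Both $K$ and $N$ equal $G_0$ plus a constant outside a fixed compact set, and tend to $G_0$ in $C^2$. Also $N(0)=0$ and $dN(0)=0$.
* **(S2)** $|K-N|\le\mu$ on $\{G_0\le1\}$.
* **(S3)** $|d_{x,y}(K-N)|\le\mu/\delta$ on $\{G_0\le1\}$.

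By (S1) and (S2), the Lagrangians satisfy $|L_K-L_N|\le\mu$ on the region corresponding to $\{G_0\le\frac12\}$. All curves on which we use this bound lie in that region.

**Lemma 2.** A $\delta$-periodic Hamiltonian change of variables $\Phi$, tending to the identity in $C^2$, transforms $G_\epsilon$, up to a constant, into a Hamiltonian $K$ satisfying (S1)–(S3) with $\mu=\delta^{r-o(1)}$. In the analytic case one can take $\mu=e^{-b_0/\delta}$ with $b_0>0$.

*Proof.* We use Neishtadt's iteration [N]. Let $\|\cdot\|_s$ be the supremum of all derivatives of order at most $3$ on the complex $s$-neighbourhood of $\{|y|\le2Y\}$.

In the analytic case, fix a small $s$ and put $\mathcal H_0=G^\circ_\epsilon$. Otherwise take $s=\delta\log^2\delta$. Analytic smoothing [S] gives $\mathcal H_0$ with
$$\|\mathcal H_0\|_s\le C,\qquad \|\mathcal H_0-G^\circ_\epsilon\|_{C^j}\le Cs^{r-j}\quad(j\le2).$$

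Split $\mathcal H_j=\bar{\mathcal H}_j+\tilde{\mathcal H}_j$ into its time average and its oscillating part. Put $\chi_j=\int_0^t\tilde{\mathcal H}_j$, so that $\|\chi_j\|\le\delta\|\tilde{\mathcal H}_j\|$. Let $\phi_j^\theta$ be the flow of $\chi_j$ with $t$ frozen. The map $\phi^1_j$ transforms $\mathcal H_j$ into
$$\mathcal H_{j+1}=\mathcal H_j\circ\phi_j^1-\int_0^1\tilde{\mathcal H}_j\circ\phi_j^\theta\,d\theta
=\bar{\mathcal H}_j+\int_0^1\{\bar{\mathcal H}_j+\theta\tilde{\mathcal H}_j,\chi_j\}\circ\phi_j^\theta\,d\theta .$$
In each term of a third derivative of the bracket, at most one factor has four derivatives. So, while the $\mathcal H_j$ remain bounded, Cauchy's estimate gives
$$\|\mathcal H_{j+1}-\bar{\mathcal H}_j\|_{s'-s''}\le C\frac{\delta}{s''}\|\tilde{\mathcal H}_j\|_{s'}$$
whenever $\delta/s''$ is small.

Take $s''=s/2$ in the first step; then $\|\tilde{\mathcal H}_1\|=o(1)$. Afterwards take $s''=C'\delta$, with $C'$ so large that each step halves $\|\tilde{\mathcal H}_j\|$. The $\mathcal H_j$ do remain bounded. After $\lfloor s/(4C'\delta)\rfloor$ steps the oscillating part is $O(2^{-s/(4C'\delta)})$.

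Let $\Phi$ be the composition of the time-one maps of the functions $\zeta\chi_j$. It is $O(\delta)$-close to the identity in $C^2$. Since $\sum_{j\ge1}\|\tilde{\mathcal H}_j\|=o(1)$, globally in $C^2$ we have
$$K=G_\epsilon-\zeta\tilde{\mathcal H}_0+o(1)=G_0+o(1).$$
On $|y|\le Y-1$, the Hamiltonian $K$ is the last iterate plus $(G^\circ_\epsilon-\mathcal H_0)\circ\Phi$. This gives (S2) and (S3) with $N=\bar K$.

Finally, move the saddle of $N$ to $0$ by a small compactly supported Hamiltonian diffeomorphism, and subtract its energy. ∎

**Convention.** From now on, $o(1)$ refers to $\delta\to0$, $E\downarrow0$ and $K,N\to G_0$, with no relation between the rates except those stated. A conclusion proved along all such sequences holds for all sufficiently small values of the parameters.

## 4. An exchange formula

This section concerns the autonomous Hamiltonian $N$. The decomposition into passages and excursions follows Shilnikov's classical scheme, used in this context in [KZ1].

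Choose linear coordinates in which $A=I$ and $V=\frac12(\lambda_1^2x_1^2+\lambda_2^2x_2^2)+o(|x|^2)$. The local stable and unstable manifolds of $G_0$ are the graphs of $\mp dU$, where $U$ is the Jacobi distance to $0$.

An incoming and an outgoing branch of $\Lambda$ have velocities asymptotic to $-\lambda_1x$ and $\lambda_1x$. Since $\Lambda$ is a Lipschitz graph, they cannot be tangent to the same half-axis. We may thus assume that both homoclinics arrive from $x_1<0$ and leave into $x_1>0$.

For small $a>0$, use entry points $(-a,\xi)$ and exit points $(a,\eta)$, with $\xi,\eta\in[-a,a]$. Let $\xi_i,\eta_i$ be those of $\gamma_i$. The crossing in Lemma 1 says that
$$(\xi_2-\xi_1)(\eta_2-\eta_1)<0.\tag{1}$$

### 4.1 Passages near the saddle

Fix a small closed ball $B$ about $0$. On $B\times\mathbb R^2$, the Lagrangian $L_N$ is uniformly convex jointly in $(x,\dot x)$, with minimum $0$ at the origin. Let $S(\xi,\eta,T)$ be the least $L_N$-action of a curve in $B$ from $(-a,\xi)$ to $(a,\eta)$ in time $T$.

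**Lemma 3.** For small fixed $a$ there is $T_0$ such that $S$ is $C^2$ and strictly convex in $T\ge T_0$, with $S_{TT}=e^{-\lambda_1T+o(T)}$ as $T\to\infty$ and $N\to G_0$. The minimum
$$F^E(\xi,\eta)=\min_{T\ge T_0}\,(S+ET)$$
is attained by an orbit of energy $E$ and duration
$$T_E=\partial_EF^E=(1+o(1))|\log E|/\lambda_1 .$$
Moreover, uniformly in $\xi,\eta\in[-a,a]$:

1. The first and second derivatives of $F^E$ in $(\xi,\eta)$ converge to those of $U(-a,\xi)+U(a,\eta)$. The first derivatives of $T_E$ in $(\xi,\eta)$ are bounded.
2. $-\partial_\xi\partial_\eta F^E=E^{\kappa+o(1)}$.
3. On some unit time interval the orbit satisfies $|\dot x|^2\le E^{1+o(1)}$.

*Proof.* For $T\ge1$ the minimizer is unique by convexity, and its action is $O(a^2)$. Since $|\frac d{dt}|x|^2|\le CL_N$, it stays within $O(a)$ of $0$. It is therefore an orbit $z(t)$, with velocity $O(a)$. It is a nondegenerate minimizer, so $S$ is $C^2$.

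Hyperbolicity gives
$$|z(t)|\le C_\lambda\big(e^{-\lambda t}+e^{-\lambda(T-t)}\big)\tag{2}$$
for every $\lambda<\lambda_1$, once $N$ is close enough to $G_0$. As $T\to\infty$ and $N\to G_0$, the two ends converge to stable and unstable orbits of $G_0$. Hence, for any small $\vartheta>0$, if $a$ is small and $T$ is large,
$$v:=\dot x(0)=(\lambda_1a,-\lambda_2\xi)+O(\vartheta a),\qquad w:=\dot x(T)=(\lambda_1a,\lambda_2\eta)+O(\vartheta a).$$

Let $J(t)=\partial x(t)/\partial y(0)$ and $\Omega=\operatorname{diag}(\lambda_1,\lambda_2)$. Choose $t_0$ large, and then $a$ small. Then $J(t_0)$ is as close as we wish to $\Omega^{-1}\sinh\Omega t_0$. From time $t_0$ on, the image of the vertical plane stays in a thin invariant cone around the unstable plane. Therefore
$$\dot J=(\Omega+R(t))J\qquad(t_0\le t\le T),$$
with $\sup|R|$ as small as we wish. By (2) and the contraction of this cone, $\int|R|\,dt=o(T)$.

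The cone $\{|u_1|\le\vartheta u_2\}$ is invariant for this equation, and contains $Je_2\pm\vartheta^{-1}Je_1$ at time $t_0$. So all other entries of $J$ are at most $\vartheta J_{22}$ in absolute value. It follows that
$$J_{22}(T)=e^{\lambda_2T+o(T)},\qquad \det J(T)=e^{(\lambda_1+\lambda_2)T+o(T)} .$$
Thus $M:=J(T)^{-1}=m\,(e_1e_1^{t}+O(\vartheta))$, where $m=e^{-\lambda_1T+o(T)}$.

The energy of the orbit is $-S_T$. Differentiating the boundary conditions gives
$$S_{TT}=v^tMw,\quad S_{\xi T}=e_2^tMw,\quad S_{\eta T}=-v^tMe_2,\quad S_{\xi\eta}=-e_2^tMe_2 .$$
So $S_{TT}\asymp m$, and the other three derivatives are $O(m)$. By (2) the energy tends to $0$ as $T\to\infty$. Hence it equals $\int_T^\infty S_{TT}=e^{-\lambda_1T+o(T)}$. This proves the assertions about $T_E$, and the speed bound follows from (2).

Eliminating $T$ gives
$$-\partial_\xi\partial_\eta F^E=\frac{S_{\xi T}S_{\eta T}-S_{\xi\eta}S_{TT}}{S_{TT}}=\frac{v_1w_1\det M}{S_{TT}}=e^{-\lambda_2T_E+o(T_E)}=E^{\kappa+o(1)} .$$

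The first derivatives of $F^E$ are end momenta, up to sign, so they converge as claimed. Also $\partial_\eta^2F^E=S_{\eta\eta}+O(m)$. The number $S_{\eta\eta}$ is an entry of the slope of the image of the vertical plane. By cone contraction this image converges to the tangent plane of the unstable manifold. The argument for $\partial_\xi^2F^E$ is symmetric. ∎

### 4.2 Excursions and words

The arc of $\gamma_i$ from its exit point to its entry point is interior to a minimizing Jacobi geodesic, so it has no conjugate points. Moreover, action minus Jacobi length equals $\frac12\int(|\dot x|-\sqrt{2V})^2dt$. Hence the second variation of the action, with fixed ends and free duration, is coercive.

By the implicit function theorem, each $(\eta,\xi)$ in a small closed square $Q_i=I_i^{\rm out}\times I_i^{\rm in}$ centred at $(\eta_i,\xi_i)$ determines a nearby $N$-orbit of energy $E$ with these ends. This orbit minimizes $\int(L_N+E)$ among $C^1$-nearby curves with the same ends. Its action $D_i^E(\eta,\xi)$ converges in $C^2$ to the corresponding function $D_i$ for $G_0$ at energy $0$. The derivative $\partial_ED_i^E$ is the duration, which is bounded.

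We have $\partial_\eta\partial_\xi D_i<0$. Indeed, turning the initial velocity to the left produces a Jacobi field that stays on the left, and both sections are crossed with $\dot x_1>0$.

The function $U(a,\eta)+D_i(\eta,\xi)+U(-a,\xi)$ has a minimum at $(\eta_i,\xi_i)$, which is nondegenerate by transversality. Shrink $Q_i$ so that this function is uniformly convex on $Q_i$, and so that the intervals for $i=1$ and $i=2$ are disjoint.

For a word $u=u_1\dots u_m$ and $\xi,\eta\in[-a,a]$, define
$$\Psi^E_u(\xi,\eta)=\min_{(\eta^j,\xi^j)\in Q_{u_j}}\Big[F^E(\xi,\eta^1)+D^E_{u_1}(\eta^1,\xi^1)+F^E(\xi^1,\eta^2)+\dots+F^E(\xi^m,\eta)\Big].$$
For the empty word, put $\Psi^E_u=F^E$.

By Lemma 3(1), the bracket is uniformly convex in the intermediate variables, independently of $m$. Each minimizing pair is $o(1)$-close to the centre of its square. So the minimum is interior and is realized by an $N$-orbit of energy $E$. The cyclic version gives a periodic orbit with itinerary $\mathbf w$ and energy $E$, which is $o(1)$-close to $\Lambda$.

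**Lemma 4 (exchange formula).** Fix a word $u$. For $\xi\in I_1^{\rm in}$, $\xi'\in I_2^{\rm in}$, $\eta\in I_1^{\rm out}$ and $\eta'\in I_2^{\rm out}$,
$$\Psi^E_u(\xi,\eta)+\Psi^E_u(\xi',\eta')-\Psi^E_u(\xi,\eta')-\Psi^E_u(\xi',\eta)=E^{(|u|+1)\kappa+o(1)}>0 .$$

*Proof.* Let $b_0,\dots,b_{2m}<0$ be the mixed derivatives of the successive terms in the bracket. Let $\mathsf H$ be its Hessian in the intermediate variables. This matrix is tridiagonal, so Cramer's rule gives
$$-\partial_\xi\partial_\eta\Psi_u^E=\frac{\prod_j|b_j|}{\det\mathsf H}=E^{(m+1)\kappa+o(1)}$$
on all of $[-a,a]^2$. Integrate from $\xi$ to $\xi'$ and from $\eta$ to $\eta'$, and use (1). ∎

We also need to change durations. Stretching time by a factor $1+\tau$ on an arc changes its $(L_N+E)$-action by
$$\tau\int(E-\mathsf e)\,dt+O\Big(\tau^2\int|\dot x|^2dt\Big),\qquad \mathsf e=\partial_{\dot x}L_N\cdot\dot x-L_N.\tag{3}$$
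Apply this on the slow intervals of Lemma 3(3). An orbit of energy $E$ with at least $n$ passages can then be delayed by any amount in $[0,\delta]$, at a cost of at most
$$E^{1+o(1)}\delta^2/n.\tag{4}$$

## 5. Localization of the Aubry sets

Assume (S1) and (S2). In this section $\alpha,\mathcal A,\mathcal N,\mathscr L$ refer to $K$.

For $E>\min\alpha$, let $\Gamma_E$ be the set of points of $\{\alpha\le E\}$ that maximize $\langle\cdot,g'\rangle$ for some $g'\in[g+g_1,g+g_2]$. It is a compact connected subset of the convex curve $\{\alpha=E\}$. The segment contains a positive multiple of $g$.

**Lemma 5.** We have $|\min\alpha|\le\mu$. If $E\ge4\mu$, then $\Gamma_E\to\{c_0\}$, and for $c\in\Gamma_E$:

1. $\mathcal N(c)$ is $o(1)$-close to $\Lambda$, and each passage of its orbits lasts $O(|\log E|)$.
2. If also (S3) holds and $\mu\le\delta^2$, then $|N-E|\le C\sqrt\mu$ on $\mathcal N(c)$.

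*Proof.* We have $\alpha\to\alpha_0$ uniformly. If $c\to\bar c$, every limit of orbits of $\mathcal N(c)$ belongs to the Mañé set of $G_0$ at $\bar c$. Indeed, velocities are uniformly bounded, and any competitor becomes admissible after its duration is changed by at most $\delta$.

Fix $0\le\theta<1$. By Lemma 1, the $\theta c_0$-minimizing measures are eventually supported over $B$. There $L_K\ge-\mu$ and the rotation vector is zero, so $\alpha(\theta c_0)\le\mu$. The constant curve at $0$ shows that $\alpha\ge-\mu$ everywhere.

A limit point $\bar c$ of $\Gamma_E$ therefore satisfies $\alpha_0(\bar c)=0$ and $\langle\bar c,g'\rangle\ge\langle c_0,g'\rangle$, for some combination $g'$ of $g_1,g_2$ with positive coefficients. Hence $\bar c=c_0$. By Lemma 1, $\mathcal N(c)$ is $o(1)$-close to $\Lambda$.

A passage has finite duration $T$, because $L_K+E\ge E-\mu>0$ along it, while subsolutions are bounded over $B$. Choose $T'\in[T_{E/2},T_{E/2}+\delta)$ congruent to $T$ modulo $\delta$. If $T>T'$, minimality and convexity give
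$$S(T)+(E-\mu)T\le S(T')+(E+\mu)T',\qquad S(T)\ge S(T')-\tfrac E2(T-T').$$
These imply $T\le3T'$, which proves the first assertion.

For the second, take a time interval of length $\delta/\sqrt\mu$. By (S3), $N$ varies by $O(\sqrt\mu)$ on it, and $\mathsf e=N+O(\sqrt\mu)$. Stretching it by $1\pm\sqrt\mu$ changes its duration by exactly $\pm\delta$, so cannot lower the $(L_K+E)$-action. By (3), the mean of $E-\mathsf e$ on the interval is $O(\sqrt\mu)$. ∎

In particular, these orbits have bi-infinite itineraries. For the rest of this section assume that, for a fixed $\sigma>0$,
$$\mu+\delta\sqrt{E\mu}\le E^{\rho+\sigma}.\tag{5}$$

**Proposition 6.** Let $c\in\Gamma_E$, and let $\varphi$ be a $c$-subsolution. Take two words of the same length, at most $k$, occurring in itineraries of orbits calibrated by $\varphi$. Then their numbers of letters $1$ differ by at most one.

*Proof.* Take a shortest pair violating this. By minimality, the difference of the counts is exactly one on every nonempty proper prefix. The words are therefore $1u1$ and $2u2$, with $|u|\le k-2$. (This is a standard observation on balanced words [L].)

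Put $n=\lceil\delta\sqrt{E/\mu}\rceil$, and let $v,v'$ be the next $n$ letters of the two itineraries. Take the arc of the first orbit from the entry point $\xi\in I_1^{\rm in}$ preceding $u$ to the exit point $\eta$ following $u1v$. Take likewise the arc of the second orbit, from $\xi'\in I_2^{\rm in}$ through $u2v'$ to $\eta'$. Lift both so that their first passages occur at the same lattice point.

Let $\mathcal I$ be the sum of the increments of $\varphi$ along these arcs. We have $L_K+E\ge L_N+E-\mu$ and $\partial_EF^E=O(|\log E|)$. So calibration gives
$$\begin{aligned}
\mathcal I&\ge\Psi^{E-\mu}_{u1v}(\xi,\eta)+\Psi^{E-\mu}_{u2v'}(\xi',\eta')\\
&\ge\Psi^{E}_{u1v}(\xi,\eta)+\Psi^{E}_{u2v'}(\xi',\eta')-C\mu n|\log E|.
\end{aligned}$$
Apply Lemma 4 at the exit points following $u$ in the two minimizing chains. This yields
$$\mathcal I\ge\Psi^{E}_{u1v}(\xi',\eta)+\Psi^{E}_{u2v'}(\xi,\eta')+E^{\rho+o(1)}-C\mu n|\log E|.\tag{6}$$

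The orbits realizing the two new terms join the initial point of each original arc to the final point of the other. By (4), we can delay them so that their end times are also correct modulo $\delta$. The subsolution inequality then gives
$$\mathcal I\le\Psi^{E}_{u1v}(\xi',\eta)+\Psi^{E}_{u2v'}(\xi,\eta')+E^{1+o(1)}\delta^2/n+C\mu n|\log E|.\tag{7}$$
Together, (6) and (7) give $E^{\rho+o(1)}\le\mu+\delta\sqrt{E\mu}$, contradicting (5). ∎

**Proposition 7.** Let $c\in\mathscr L(\nu g)$, with $\nu>0$ and $\alpha(c)=E$. There is $\hat c\in\Gamma_E\cap\mathscr L(\nu g)$ such that every orbit of $\mathcal A(\hat c)$ has itinerary $\mathbf w$.

*Proof.* Call a word of length $k$ *heavy* if it has more than $k_1$ letters $1$, and *light* if it has fewer. Let $\Gamma^+$ and $\Gamma^-$ be the sets of classes in $\Gamma_E$ whose Mañé sets display a heavy word and a light word, respectively. Both sets are closed, by upper semicontinuity and the bound on passage times.

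Both are nonempty. A maximizer of $\langle\cdot,g+g_1\rangle$ has a minimizing measure with rotation vector a positive multiple of $g+g_1$. For the induced measure on itineraries, the mean number of letters $1$ in a word of length $k$ is $k(k_1+1)/(k+1)>k_1$. The class $g+g_2$ gives a light word in the same way.

Since $\Gamma_E$ is connected, some $\hat c\in\Gamma_E$ belongs to neither set or to both. In the first case, $\mathcal A(\hat c)$ displays no heavy or light word.

The same is true in the second case. One $\hat c$-subsolution calibrates an orbit with a heavy word, and by Proposition 6 it calibrates no orbit with a light word. Symmetrically, another calibrates no orbit with a heavy word. Aubry orbits are calibrated by both.

Every itinerary in $\mathcal A(\hat c)$ thus has exactly $k_1$ letters $1$ in each window of length $k$, so it is $k$-periodic. Let $f_j$ count the letters $1$ in positions $0,\dots,j-1$, and put $s_j=f_j-jk_1/k$. For $l\le k$, the periodic sequence $s_{j+l}-s_j$ has mean zero. By Proposition 6 it takes at most two values, which differ by one. Hence $|s_{j+l}-s_j|<1$. Shifting the origin to a maximum of $s$ gives $f_j=\lfloor jk_1/k\rfloor$. So the itinerary is $\mathbf w$.

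It follows that $\partial\alpha(\hat c)$ contains a positive multiple of $g$. Both $c$ and $\hat c$ therefore maximize $\langle\cdot,g\rangle$ on $\{\alpha\le E\}$. Since $\alpha(\hat c)=\alpha(c)$, we get $\hat c\in\mathscr L(\nu g)$. ∎

## 6. The cylinder, and the proof of Theorem A

We use the following result of Bonatti and Crovisier. It follows from [BC, Main Theorem and the corollaries in §1.1], applied to a map and to its inverse.

> Let $X$ be a compact invariant set of a $C^1$ diffeomorphism $f_0$, with a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$. Suppose each strong stable and each strong unstable leaf meets $X$ at most once. Then $X$ lies in the interior of a $C^1$ submanifold $\Sigma_{f_0}$, tangent to $E^c$ along $X$. There is a neighbourhood $\mathcal U$ of $X$ such that every $f$ that is $C^1$-close to $f_0$ has a submanifold $\Sigma_f$, $C^1$-close to $\Sigma_{f_0}$, which contains all full $f$-orbits in $\mathcal U$ and satisfies $f^{\pm1}(\Sigma_f\cap\mathcal U)\subset\Sigma_f$.

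**Step 1: the splitting on $\Lambda$.** At $0$, take the eigenspaces of $-\lambda_2$, $\pm\lambda_1$ and $\lambda_2$. Along $\gamma_i$, let $E^{ss}$ and $E^{uu}$ be the lines of vectors decaying at rate $\lambda_2$ in forward and backward time. Let $\mathsf X$ be the vector field of $G_0$. By (H3),
$$TW^s=\mathbb R\mathsf X\oplus E^{ss},\qquad TW^u=\mathbb R\mathsf X\oplus E^{uu}.$$
The lines $E^{ss},E^{uu}$ are not symplectically orthogonal, since otherwise the three-dimensional space $TW^s+TW^u$ would be isotropic. Their symplectic orthogonal $E^c$ is thus an invariant symplectic complement, and it contains $\mathsf X$.

Since the symplectic form is preserved, $E^{uu}$ has forward exponent $\lambda_2$. So it converges to $E^{uu}(0)$ at both ends of $\gamma_i$, and the analogous statement holds for $E^{ss}$. The splitting is therefore continuous on $\Lambda$. The only invariant measure on $\Lambda$ is at $0$, so the splitting has uniform rates arbitrarily close to those at $0$.

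In $T^*(\mathbb R^2/\mathbb Zg)$, lift the homoclinics in the order $\mathbf w$. They form a simple closed cycle $\hat\Lambda$ with $k$ distinct saddles. Exactly one orbit of the cycle enters each saddle, and exactly one leaves it. So two distinct asymptotic points of $\hat\Lambda$ approach each other at rate $\lambda_1$, and do not share a strong leaf. The quoted theorem applies to $\hat\Lambda$ and the time-one map $f_0$ of $G_0$.

**Step 2: the cut-off.** Take $K,N$ from Lemma 2. Since $d<r/4$ and $r\ge4$,
$$\mu=o(E_\epsilon^2),\qquad \mu=o(\delta^2E_\epsilon).\tag{8}$$
In the analytic case, choose $b<b_0/(2\rho)$; then (8) also holds.

Put $E_-=E_\epsilon/4$ and $E_+=4e_0$. Let $K'=N+\beta(N)(K-N)$, where $\beta=1$ on $[E_\epsilon/2,2e_0]$, $\operatorname{supp}\beta\subset(E_-,E_+)$, and $\beta^{(j)}=O(E_\epsilon^{-j})$. Then
$$\|K'-N\|_{C^2}\le o(1)+C\mu/(\delta E_\epsilon)+C\mu/E_\epsilon^2=o(1).$$
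So the time-$\delta\lfloor1/\delta\rfloor$ map $f$ of $K'$ is $C^1$-close to $f_0$. The levels $N=E_\pm$ are invariant under $K'$.

**Step 3: the annulus.** A thin neighbourhood of $\hat\Lambda$ in $\Sigma_{f_0}$ is an annulus, since this surface is symplectic, hence orientable. Take $e_0$ and $\epsilon$ small. The periodic $N$-orbits with itinerary $\mathbf w$ and energies $E_\pm$ are orbits of $K'$ close to $\hat\Lambda$. They are therefore disjoint essential circles in the corresponding annulus of $\Sigma_f$, and bound a thin annulus $\mathcal Z$. The annulus $f(\mathcal Z)\subset\Sigma_f$ has the same boundary, so $f(\mathcal Z)=\mathcal Z$.

Fix an arc of $\hat\Lambda$ of duration $3$. Along it, $dG_0|_{E^c}\ne0$. Near this arc, $\Sigma_f$ is thus a rectangle foliated by level arcs of $N$. Within this rectangle, $\mathcal Z$ is given by $E_-\le N\le E_+$.

An orbit that stays near $\hat\Lambda$ and has $N\ge E_-$ cannot converge to a saddle, so its $f$-orbit visits the rectangle. Consequently no interior point of $\mathcal Z$ has $N=E_\pm$. By connectedness, $E_-\le N\le E_+$ on $\mathcal Z$.

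The same observation shows that $\mathcal Z$ consists exactly of the initial points of those $K'$-orbits that stay in a fixed small neighbourhood of $\hat\Lambda$ and satisfy $E_-\le N\le E_+$. In particular, $\mathcal Z$ is invariant under the time-$\delta$ map, and its orbits have itinerary $\mathbf w$.

The projection of $\mathcal Z$ to $T^*\mathbb T^2$ is injective. Indeed, two points with the same projection would give a lattice translation preserving the staircase defined by $\mathbf w$. Such a translation is parallel to $g$, hence lies in $\mathbb Zg$.

The splitting of Step 1 persists over $\mathcal Z$ with the rates $\lambda',\lambda''$ and uniform constants. The bundle $T\mathcal Z$ is invariant and close to $E^c$, so it is the centre bundle. Let $\Pi$ be the image under $\Phi$ of the suspension of the projected annulus, and let $N_\epsilon=N\circ\Phi^{-1}$. This proves Theorem A(1).

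**Step 4: the Aubry sets.** Let $c$ be as in Theorem A(2), and put $E=\alpha_K(c)$. By (M4) and Lemma 5, $E_\epsilon-\mu\le E\le e_0+\mu$.

By (8), $\mu\le\delta\sqrt{E\mu}$. Thus (5) follows from
$$\delta^{1+r/2-o(1)}\le E^{\rho-1/2+\sigma}.$$
This holds for small $\sigma$, because $d<d_*$ means $2d(\rho-\frac12)<1+\frac r2$. In the analytic case $\mu\le E^{2\rho}$, which also gives (5).

Take $\hat c$ from Proposition 7. The orbits of $\mathcal A(\hat c)$ are close to $\Lambda$ and have itinerary $\mathbf w$. By Lemma 5(2) and (8), they satisfy $N=E+o(E_\epsilon)$. So they are orbits of $K'$, and by Step 3 they correspond to orbits in $\Pi\cap\mathcal R$. Facts (M2) and (M3) now give Theorem A(2) and (3). ∎

## 7. Sharpness

In this section $N=G_0$.

**Proposition 8.** Fix $\sigma>0$. Let $E,\delta_0\to0$ in such a way that
$$n:=\lceil\delta_0^2E^{1-\rho+2\sigma}\rceil\to\infty,$$
and put $\mu=E^{2\rho-1-3\sigma}\delta_0^{-2}$. There are $\delta=(1+o(1))\delta_0$ and a function
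$$W(x,t)=\chi(x)\cos\frac{2\pi(t-\tau(x))}{\delta}$$
with the property below. Here $\chi$ is a fixed smooth bump function near a point of $\gamma_1$, and $\tau$ is bounded in $C^r$ near its support (in every $C^j$ if $V$ is smooth).

Suppose that $K$ satisfies (S1), that $K-G_0=O(\mu)$, and that
$$K=G_0-\mu W+O(\mu/\log^2E)$$
on a fixed neighbourhood of $\Lambda$. If $c$ maximizes $\langle\cdot,g\rangle$ on $\{\alpha_K\le E\}$, then no orbit of $\mathcal N(c)$ has itinerary $\mathbf w$.

*Proof.* The parameters satisfy
$$\mu n\sim E^{\rho-\sigma},\qquad \mu n^2\sim\delta_0^2E^{1+\sigma}.\tag{9}$$
In particular $\mu=o(E)$, so Lemma 5(1) applies. Near $\Lambda$ we have $L_K=L_0+\mu W+O(\mu/\log^2E)$. The last term contributes $o(\mu)$ per passage to every curve considered below.

Let $\bar x$ be the periodic orbit of $G_0$ with energy $E$ and itinerary $\mathbf w$, starting with an excursion along $\gamma_1$. Let $T$ be its period and $\ell$ its $(L_0+E)$-action. Each of its passages lasts $(1/k+o(1))T$.

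**Step 1: two switches.** The sequences $\lfloor jk_1/k\rfloor$ and $\lfloor(jk_1-1)/k\rfloor$ differ only when $k$ divides $j$. Their increments are shifts of one another by an integer coprime to $k$. So $\mathbf w$ contains words $1u2$ and $2u1$, with $|u|=k-2$, at positions whose difference $j_0$ is coprime to $k$.

Let $\bar x|_{[t_1,t_1']}$ and $\bar x|_{[t_2,t_2']}$, with $t_1,t_2\in[0,T)$, be the corresponding arcs, from the entry point before $u$ to the exit point after $u$. Define two *switches*, the orbits realizing $\Psi_u^E$ from $\bar x(t_1)$ to $\bar x(t_2')$ and from $\bar x(t_2)$ to $\bar x(t_1')$.

By Lemma 4, their total action exceeds that of the two original arcs by $E^{\rho+o(1)}$. If the first switch has duration $T_1$, then
$$\theta:=T_1+t_1-t_2'=(j_0/k+o(1))T.$$

**Step 2: the choice of $W$.** Take a small box around a point of $\gamma_1$, away from $B$ and from the rest of $\Lambda$. Let $s$ be a linear coordinate increasing along $\gamma_1$ in this box, and let $\chi\ge0$ be supported in it, with $\int_{\gamma_1}\chi\,dt=1$.

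The orbit $\bar x$ crosses the box $k_1$ times per period. Index the crossings by the positions $j\in\{0,\dots,k-1\}$ of the letters $1$. Let $\tau_j(s)$ be the time at which crossing $j$ reaches level $s$. Then $\tau_j-\tau_0=(j/k+o(1))T$. Put $\tau(x)=\tau_0(s(x))$.

Consider the $k$ frequencies
$$\omega=\frac{2\pi}\delta=\frac{2\pi}{T}\Big(\lfloor T/\delta_0\rfloor+l+\frac1n\Big),\qquad l=0,\dots,k-1.$$
For each of them, $e^{i\omega T}=e^{2\pi i/n}$ and
$$\int_0^TW(\bar x(t'),t+t')\,dt'=\operatorname{Re}(Ze^{i\omega t}),\qquad Z=\sum_j\int\chi(\bar x(\tau_j))\,e^{i\omega(\tau_j-\tau_0)}\,d\tau_j .$$
The sum of $Z$ over $l$ is $k+o(1)$, since the terms with $j\ne0$ cancel asymptotically. On the other hand, $|Z|\le k_1+o(1)\le k-1+o(1)$. Hence $|Z|\ge1/k$ for at least two values of $l$.

The $k$ values of $e^{i\omega\theta}$ are asymptotically equally spaced on the circle. We can therefore choose $l$ with
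$$|Z|\ge1/k,\qquad|1-e^{i\omega\theta}|\ge1/k.\tag{10}$$

**Step 3: switching lowers the action.** Put $Z'=Z/(e^{i\omega T}-1)$, so that $|Z'|\ge n/(2\pi k)$. Define
$$\Theta(t',t)=\operatorname{Re}\big(Z'e^{i\omega(t-t')}\big)+\int_0^{t'}W(\bar x(t''),t-t'+t'')\,dt''.$$
This function is $T$-periodic in $t'$, and $(\partial_{t'}+\partial_t)\Theta=W(\bar x(t'),t)$. So the integral of $W$ along any run on $\bar x$ is an increment of $\Theta$.

Construct a curve that runs along $\bar x$ and takes the two switches alternately. Up to boundary terms, its integral of $W$ is the sum, over the switches, of $\Theta(\text{before})-\Theta(\text{after})+O(1)$. For the first switch, taken at time $t$, this term is
$$\operatorname{Re}\big(Z'e^{i\omega(t-t_1)}(1-e^{i\omega\theta})\big)+O(1).$$
Each extra turn before the switch advances the phase by $2\pi/n$. By (10), waiting fewer than $n$ turns makes this term at most $-n/C$. In the same way, the term of the second switch can be made at most $O(1)$.

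A cycle containing both switches has class $pg$ for some $1\le p\le2n+O(1)$. By (9), its $(L_K+E)$-action is at most
$$p\ell+E^{\rho+o(1)}-\mu n/C+o(\mu n)\le p\,(\ell-\mu/C').$$
Apply the subsolution inequality over arbitrarily many cycles. We obtain
$$\langle c,g\rangle\le\ell-\mu/C'.\tag{11}$$

**Step 4: orbits with itinerary $\mathbf w$ cannot achieve this.** Suppose an orbit of $\mathcal N(c)$ has itinerary $\mathbf w$. Write $\operatorname{Av}$ for the average over many consecutive periods of the itinerary. For fixed $E$, boundary terms tend to zero as the number of periods grows, and we omit them.

Let $\ell+X$ be the average $(L_0+E)$-action per period. Calibration gives
$$\langle c,g\rangle=\ell+X+\mu\operatorname{Av}\int_{\rm period}W\,dt+o(\mu).\tag{12}$$
Fix a crossing index $j$ and a level $s$. Let $t^{(p)}$ be the corresponding crossing time in period $p$, and put
$$\Delta_p=\min\{|t^{(p+1)}-t^{(p)}-T|,1\}.$$
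We claim that
$$X\ge E^{1+o(1)}\operatorname{Av}\Delta_p^2.\tag{13}$$
To see this, split the excess action into three parts.

* A passage of duration $T'$ exceeds $F^E$ at its endpoints by at least $E^{1+o(1)}\min\{|T'-T_E|,1\}^2$, by Lemma 3.
* An excursion exceeds $D^E_i$ by at least a constant times its squared distance, in $H^1$ and duration, from the minimizer with the same ends. This distance controls the duration and the crossing times.
* By uniform convexity, the sum of the terms $F^E$ and $D_i^E$ exceeds its value on $\bar x$ by at least a constant times the sum of the squared deviations of the endpoints.

The durations and crossing times of the minimizers are uniformly Lipschitz in their endpoints. So $|t^{(p+1)}-t^{(p)}-T|$ is bounded by a constant times a sum of $O(k)$ of the deviations just listed. Each deviation is used boundedly often. This proves (13).

We have $|e^{i\omega t^{(p+1)}}-e^{i\omega T}e^{i\omega t^{(p)}}|\le\omega\Delta_p$. Averaging, and using (13), gives
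$$\big|\operatorname{Av}e^{i\omega t^{(p)}}\big|\le\frac{\omega\operatorname{Av}\Delta_p}{|1-e^{2\pi i/n}|}\le\frac n\delta\,E^{-1/2+o(1)}X^{1/2}.$$
Along every crossing, the weight $\chi\,dt/ds$ is uniformly $o(1)$-close to its value on $\gamma_1$. Integrating in $s$ and summing over $j$, we get from (12) and (9)
$$\begin{aligned}
\langle c,g\rangle-\ell&\ge X-\frac{\mu n}{\delta}E^{-1/2+o(1)}X^{1/2}-o(\mu)\\
&\ge-\frac{\mu^2n^2}{\delta^2}E^{-1+o(1)}-o(\mu)=-o(\mu).
\end{aligned}$$
This contradicts (11). ∎

**Proof of Theorem B.** Write $\hat p=(p_1,p_2)$ and $h_0=p_3+\frac12\langle A\hat p,\hat p\rangle$. Near $p=0$, take
$$h=h_0(1+h_0),\qquad P=(1+h_0)\big(Q(\hat p,q)-V(q_1,q_2)\big).$$
Then $\partial^2h(0)>0$ and $H=(1+h_0)(h_0+\epsilon(Q-V))$. So the reduced Hamiltonian is exactly
$$G_\epsilon^\circ=G_0+Q(\delta y,x,t/\delta).$$

*Finite smoothness.* Fix $d>d^*$ and put $E=\delta_0^{2d}$. For small $\sigma$,
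$$d(\rho-1-2\sigma)>1,\qquad 2d(2\rho-1-3\sigma)>r+2.$$
Thus $n\to\infty$ and $\mu=o(\delta^r)$ in Proposition 8.

Let $\psi$ be smooth, compactly supported in $\mathbb R^2\setminus\{0\}$, and equal to $1$ near the momenta of $\gamma_1$ over the box. The function
$$-\mu\,\psi(\hat p/\delta)\,\chi(x)\cos2\pi\big(q_3-\tau(x)/\delta\big),\qquad x=(q_1,q_2),$$
has $C^r$ norm $O(\mu\delta^{-r})=o(1)$.

Choose $d_i\downarrow d^*$, and then choose such functions $Q_i$ inductively, with parameters $\delta_i,E_i,\mu_i$ decreasing fast enough that:

* $Q=\sum_iQ_i$ converges in $C^r$;
* the $Q_j$ with $j<i$ vanish on $|\hat p|\le2Y\delta_i$;
* $\sum_{j>i}\|Q_j\|_{C^r}\le\mu_i/\log^2E_i$.

Since $Q(0,\cdot)=0$, the slow system is $G_0$. Taking each $\delta_i$ small enough, Proposition 8 applies at $\epsilon_i=\delta_i^2$, with $E_i=\epsilon_i^{d^*+o(1)}$.

*The analytic case.* Put $E=e^{-C_1/\delta_0}$. For small $\sigma$ we have $n\to\infty$ and $\mu\le E$. By non-stationary phase, the Fourier coefficients of $\chi e^{-2\pi i\tau/\delta}$ are $O(|m|^{-4})$ for $|m|\ge C_2/\delta$, where $C_2$ does not depend on $C_1$. Truncating there changes $W$ by $O(\delta^2)=O(1/\log^2E)$.

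Let $Q$ be $-\mu$ times this truncation, with $q_3=t/\delta$. On a fixed complex strip its norm is at most $\mu e^{C_3/\delta}$, with $C_3$ independent of $C_1$. This tends to zero if $C_1>C_3$, and Proposition 8 again applies.

*Conclusion.* In both cases, the class $c$ of Proposition 8 belongs to $\mathscr L(\nu g)$ for some $\nu>0$. By Lemma 5, $\alpha(c)-\min\alpha=(1+o(1))E$. Choose $c_i$ in the relative interior of $\mathscr L(\nu g)$, so close to $c$ that the same estimate holds. By (M2) and (M3),
$$\mathcal M^{\nu g}\subset\mathcal A(c_i)\subset\mathcal A(c),$$
and the last set contains no orbit with itinerary $\mathbf w$. ∎
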